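\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\sst}{{\mathbf{sst}}}
\newcommand{\host}{{\mathbf{host}}}
\newcommand{\Sst}{\one_{\sst}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\Sch}{{\mathbf{Sch}}}
\newcommand{\Spt}{{\mathbf{Spt}}}
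\newcommand{\HZ}{{\mathbf H}\Z}
\newcommand{\an}{{\rm an}}
\newcommand{\op}{{\rm op}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\MGL}{{\rm MGL}}
\newcommand{\KGL}{{\rm KGL}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[The semi-topological sphere spectrum]
{The semi-topological sphere spectrum and iterated semi-topologization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the homotopy semi-topologization functor of Krishna-Park on $\SH(\C)$ is the smash product with an $E_\infty$-ring spectrum. We identify this ring in terms of the Betti realization, and after tensoring with $\widehat{\Z}$, in purely algebraic terms. As applications, we obtain Bott inversion for all motivic spectra, a convergent Atiyah-Hirzebruch type spectral sequence for all bounded below ones, and a negative answer to Heller's question whether semi-topologization is idempotent. For spectra defined over a proper algebraically closed subfield of $\C$, we show that it is idempotent exactly when its value is torsion.
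\end{abstract}

\maketitle

\section{Introduction}

Our aim is to determine the structure of the homotopy semi-topologization functor $\host:\SH(\C)\to\SH(\C)$. Krishna and Park \cite{KP} obtained it by deriving the semi-topologization of Friedlander and Walker \cite{FW0}, and their main theorem says that it is a triangulated endo-functor. It carries $\HZ$, $\KGL$ and $\MGL$ to spectra that represent morphic cohomology, semi-topological $K$-theory and semi-topological cobordism. Heller \cite{Heller} gave another construction. He showed that the functor preserves ring spectra and changes nothing with finite coefficients, and he computed the semi-topological cohomology of a point in nonnegative weights for effective spectra.

In \S\ref{sec:sphere} and \S\ref{sec:betti}, we show that one object governs $\host$, and we identify it. Call a motivic spectrum \emph{coeffective} if it lies in the localizing subcategory generated by the duals $DX$ of smooth varieties. Let $\Rea:\SH(\C)\to\Spt$ be the Betti realization, with right adjoint $\Rea_*$, and let $f_q$ be the $q$-effective cover.

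\begin{thm}\label{thm:Main-1}
There are an $E_\infty$-ring spectrum $\Sst\in\SH(\C)$ and a natural isomorphism $E^{\host}\simeq\Sst\wedge E$ for $E\in\SH(\C)$. They have the following properties.

$(1)$ The ring $\Sst$ is the coeffective cover of $\Rea_*\bS$, where $\bS$ is the topological sphere spectrum.

$(2)$ For all $E\in\SH(\C)$, $X\in\Sm_\C$ and $a,b\in\Z$, we have
$$E^{a,b}_{\sst}(X)\simeq\pi_{-a}\Rea f_{-b}(DX\wedge E).$$

$(3)$ The ring $\Sst\wedge\widehat{\bS}$ is the coeffective cover of $\widehat{\one}$, where the hats denote profinite completions. In particular, $E^{a,b}_{\sst}(X)\otimes\widehat{\Z}$ can be defined without the topology of $\C$, and it is invariant under conjugation of $(E,X)$ by $\Aut(\C)$.
\end{thm}

The ring $\Sst$ itself is not invariant under $\Aut(\C)$ (Remark \ref{remk:Serre}). For Lawson homology, an algebraic construction with $\ell$-adic coefficients goes back to Friedlander \cite{Fr}. In \S\ref{sec:bott}, we deduce:

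\begin{thm}\label{thm:Main-2}
Let $E\in\SH(\C)$, and let $X\in\Sm_\C$ have dimension $\le d$.

$(1)$ If $E$ is $q$-effective and $b\ge d-q$, then $E^{a,b}_{\sst}(X)\simeq(\Rea E)^a(X^{\an})$.

$(2)$ There is a class $\tau\in\Sst^{0,1}(\C)$, independent of $E$, such that the colimit of the groups $E^{a,b}_{\sst}(X)$ along multiplication by $\tau$ is $(\Rea E)^a(X^{\an})$.

$(3)$ If $E$ is bounded below, there is a strongly convergent spectral sequence
$$E_1^{p,q}=(s_pE)^{p+q,b}_{\sst}(X)\Rightarrow E^{p+q,b}_{\sst}(X).$$
If $E$ is also cellular, then all its differentials vanish rationally.
\end{thm}

For $\HZ$, part (1) follows from Friedlander-Lawson duality \cite{FL}. Bott inversion was known for $K$-theory (\cite{FW Handbook}, and \cite{AH} for dg categories) and for cobordism (\cite{Heller}). The case $E=\MGL$ of (3) is the spectral sequence of \cite{KP}.

Heller \cite[\S 1]{Heller} asked whether there is a semi-topological homotopy theory that has semi-topologization as its fibrant replacement, and in particular whether $\host^2(\KGL)\simeq\host(\KGL)$. We answer this in \S\ref{sec:compact} and \S\ref{sec:iterated}:

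\begin{thm}\label{thm:Main-3}
$(1)$ For $E=\one,\MGL,\HZ$ or $\KGL$, the group $(\host\,E)^{0,1}(\C)$ is $\Z$, while $(\host^2E)^{0,1}(\C)$ has uncountable rank. Hence $\host$ is not isomorphic to any Bousfield localization functor of $\SH(\C)$.

$(2)$ Suppose that $E\in\SH(\C)$ is defined over a proper algebraically closed subfield of $\C$, or that $E$ is cellular, or that $\Rea E$ is not torsion. Let $n\ge0$. Then the natural map $\host^nE\to\host^{n+1}E$ is an isomorphism if and only if $\host^nE$ is torsion.

$(3)$ If $E$ is compact, then this map is an isomorphism if and only if $E$ is torsion. Moreover, $\host$ is conservative on compact spectra.
\end{thm}

Parts (2) and (3) are converses to the comparison with finite coefficients. The hypothesis in (2) holds for every spectrum defined over a countable field. We do not know whether it can be dropped.

\emph{Conventions and notations:} Fields have characteristic zero. The category of separated $k$-schemes of finite type is $\Sch_k$, and $\Sm_k$ consists of the smooth ones. We treat $\SH(S)$ and the category $\Spt$ of spectra as stable symmetric monoidal $\infty$-categories, with units $\one$ and $\bS$. We write $\map(-,-)$ for mapping spectra, $[-,-]$ for their $\pi_0$, and $\Gamma(E)=\map(\one,E)$. We abbreviate $\Sigma^\infty_TX_+$ to $X_+$. The spheres are indexed so that $T=S^{2,1}$. We put $E^{a,b}(X)=[X_+,\Sigma^{a,b}E]$ and $E^{a,b}_{\sst}(X)=(E^{\host})^{a,b}(X)$.

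A spectrum $E$ is \emph{torsion} if $E_\Q=0$, and \emph{rational} if $E\simeq E_\Q$. It is \emph{cellular} if it lies in the localizing subcategory generated by the $S^{a,b}$. \emph{Bounded below} refers to the homotopy $t$-structure. We say $E\in\SH(\C)$ is \emph{defined over} $k\subset\C$ if it is the base change of an object of $\SH(k)$. The compact objects of $\SH(k)$ are the dualizable ones (\cite{Riou}). The dual of $P$ is $DP$, and $DX=D(X_+)$.

\section{Recollection of effective covers and realizations}\label{sec:recall}

\subsection{Effective and coeffective spectra}
Recall that $E\in\SH(k)$ is \emph{$q$-effective} if it lies in the localizing subcategory generated by the $\Sigma^{0,q}X_+$ for $X\in\Sm_k$, and \emph{effective} if it is $0$-effective. The cover $f_qE\to E$ is the universal map from a $q$-effective spectrum, and the slice $s_qE$ is the cofiber of $f_{q+1}E\to f_qE$. These functors preserve colimits, and $E=\colim_{q\to-\infty}f_qE$.

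The \emph{coeffective cover} of $E$ is likewise the universal map $N\to E$ from a coeffective spectrum. Among maps from coeffective spectra, it is characterized by inducing an isomorphism on $\map(DX,-)$ for all $X\in\Sm_k$. Coeffective spectra include $\one$ and are closed under $\wedge$, so the coeffective cover of an $E_\infty$-ring is an $E_\infty$-ring. The compact coeffective spectra form the thick subcategory generated by the $DX$, and they are the duals of the compact effective spectra. Every coeffective spectrum is a filtered colimit of compact coeffective ones. In the theory of motives, such objects are also called cohomological.

\begin{lem}\label{lem:dual}
If $X\in\Sm_k$ has dimension $\le d$, then $DX$ is $(-d)$-effective.
\end{lem}
\begin{proof}
The Thom spectrum of a virtual bundle of rank $r$ on a smooth scheme is $r$-effective, by Zariski descent. We may assume $X$ is connected. Choose a smooth compactification $\bar X$ with strict normal crossing boundary. By homotopy purity, $X_+$ lies in the thick subcategory generated by the $\Th(N_{Z/\bar X})$, where $Z$ runs over $\bar X$ and the intersections of boundary components. By Atiyah duality, the dual of $\Th(N_{Z/\bar X})$ is $\Th(-T_{\bar X}|_Z)$, which is $(-d)$-effective.
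\end{proof}

For $E\in\SH(\C)$, let $\omega^\infty E$ be the presheaf of spectra $U\mapsto\map(U_+,E)$ on $\Sm_\C$. Let $\sigma^\infty$ be the left adjoint of $\omega^\infty$. Since $-1$ is a square in $\C$, the rational objects of $\SH(\C)$ form Voevodsky's category $\DM(\C,\Q)$ (\cite[\S\S 16.1--16.2]{CD}).

\begin{lem}\label{lem:rational}
If $E\in\SH(\C)$ is effective and rational, then the counit $\sigma^\infty\omega^\infty E\to E$ is an isomorphism.
\end{lem}
\begin{proof}
On rational presheaves, $\sigma^\infty$ is a composite of three functors. The first is the localization onto effective \'etale motives without transfers. The second adds transfers, and it is an equivalence onto $\DM^{\rm eff}(\C,\Q)$ by \cite[Th\'eor\`eme B.1]{Ayoub Hopf}. The third is $\DM^{\rm eff}(\C,\Q)\to\DM(\C,\Q)$, which is fully faithful by the cancellation theorem \cite{V cancel}. For a localization followed by a fully faithful left adjoint, the counit is an isomorphism on the essential image. This image contains $E$.
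\end{proof}

\subsection{Betti and Hodge realizations}\label{subsec:Hodge}
The functor $\Rea$ is symmetric monoidal, preserves colimits, and sends $X_+$ to $\Sigma^\infty X^{\an}_+$. The usual orientation of $\C$ gives $\Rea S^{0,1}\simeq\bS$. We recall two results of Levine \cite[Theorem 7.1, Proposition 4.7, \S 5]{Levine}.

\begin{thm}[Levine]\label{thm:Levine}
Let $E\in\SH(\C)$. $(1)$ If $E$ is effective and $n\ge1$, then $\Gamma(E/n)\to\Rea(E/n)$ is an isomorphism. $(2)$ If $E$ is $m$-connective for the homotopy $t$-structure, then $\Rea f_qE$ is $(m+q)$-connective.
\end{thm}

Put $H_n(E)=\pi_n(\Rea E)\otimes\Q$. By the Hodge realization of geometric motives (\cite{Huber}, \cite{Tubach}), for compact $E$ these groups carry mixed Hodge structures. They are functorial, compatible with cofiber sequences, smash products and duals, and agree with Deligne's for $E=X_+$. Passing to filtered colimits, we regard $H_*$ as a homological functor from $\SH(\C)$ to ind-objects of mixed Hodge structures. If $E$ is $q$-effective, then $H_*(E)$ has weights $\le-2q$, because this holds for the generators.

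\begin{lem}\label{lem:cellular}
Let $E\in\SH(\C)$ be cellular. Then $(s_qE)_\Q$ is a direct sum of spheres $S^{a,q}_\Q$, and the sequence $0\to H_*(f_{q+1}E)\to H_*(f_qE)\to H_*(s_qE)\to0$ is exact.
\end{lem}
\begin{proof}
Motivic cohomology vanishes in negative weights. So $s_q(S^{a,b}_\Q)$ is $S^{a,b}_\Q$ for $b=q$, and zero otherwise. Hence $(s_qE)_\Q$ lies in the localizing subcategory generated by $S^{0,q}_\Q$. The graded endomorphism ring of this object is $\Q$, which gives the first assertion. Thus $H_*(s_qE)$ is pure of weight $-2q$. As $H_*(f_{q+1}E)$ has weights $\le-2q-2$, the boundary maps vanish.
\end{proof}

\section{The semi-topological sphere spectrum}\label{sec:sphere}

\subsection{Definition}\label{subsec:def}
Let $\sJ\to\Sm_\C$ be the left fibration classified by $U\mapsto\Sing(U^{\an})$. An object of the $\infty$-category $\sJ$ is a pair $(U,u)$ with $u\in U^{\an}$. A morphism $(U,u)\to(V,v)$ is a morphism $f:U\to V$ together with a path from $f(u)$ to $v$. Since $U\mapsto U^{\an}$ preserves finite products, $\sJ$ has finite products. Hence $\sJ^{\op}$ is sifted. The diagonal of $U$ makes $DU$ an $E_\infty$-ring, functorially in $U$.

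\begin{defn}
The \emph{semi-topological sphere spectrum} is the $E_\infty$-ring
$$\Sst:=\colim_{(U,u)\in\sJ^{\op}}DU.$$
We denote its unit by $\eta:\one\to\Sst$, and the cofiber of $\eta$ by $\sC$.
\end{defn}

Sifted colimits of $E_\infty$-rings are computed on underlying objects (\cite[Corollary 3.2.3.2]{Lurie}). So $\Sst$ and $\sC$ are coeffective.

For a presheaf of spectra $F$ on $\Sm_\C$, put $\|F\|=\colim_{\sJ^{\op}}F(U)$. This is the homotopy coend of $F(U)$ with $\Sing(U^{\an})_+$. Thus $\|-\|$ is the colimit-preserving extension of $U\mapsto\Sigma^\infty U^{\an}_+$, that is, $\|F\|\simeq\Rea(\sigma^\infty F)$. If $F$ is a strict presheaf of spectra, then $\|F\|$ is computed by the bar construction $B(F)$, the diagonal of the simplicial spectrum
$$[r]\mapsto\bigvee_{U_0\to\cdots\to U_r}\Sing(U_0^{\an})_+\wedge F(U_r).$$

\subsection{Comparison with homotopy semi-topologization}
We recall the definition of $\host$ from \cite[\S\S 4--6]{KP}. For a presheaf of spectra $G$ on $\Sch_\C$, let $G(\Delta^n_{\rm top})$ be the filtered colimit of the $G(U)$, taken over all varieties $U$ with a continuous map $\Delta^n_{\rm top}\to U^{\an}$. Let $\Phi(G)$ be the diagonal of $G(\Delta^\bullet_{\rm top})$. For a presheaf $F$ on $\Sm_\C$, let $\bar F$ be its left Kan extension to $\Sch_\C$, and set $F^{\sst}(X)=\Phi(\bar F(-\times X))$. If $E=(E_0,E_1,\cdots)$ is a stable motivic fibrant bispectrum, then $E^{\host}$ is represented by $(E_0^{\sst},E_1^{\sst},\cdots)$.

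Each singular $n$-simplex of $U^{\an}$ gives a map $G(U)\to G(\Delta^n_{\rm top})$. These maps define a natural map $\beta:B(G|_{\Sm_\C})\to\Phi(G)$. The next lemma is known in other forms (\cite{Heller}, \cite[Theorem 3.18]{Blanc}, \cite[Theorem 2.3]{AH}). We need it for this particular map.

\begin{lem}\label{lem:bar}
The map $\beta$ is a weak-equivalence for every $G$.
\end{lem}
\begin{proof}
The source and the target preserve object-wise weak-equivalences and homotopy colimits in $G$. Both also invert each morphism that is a weak-equivalence on all smooth schemes. For the target, this is the recognition principle of \cite[Theorem 11]{FW Handbook}; see also \cite[\S 5.1]{KP}. So we may replace $G$ by the homotopy left Kan extension of $G|_{\Sm_\C}$. This lies in the localizing subcategory generated by the presheaves $\Sigma^\infty\Hom(-,Y)_+$ with $Y\in\Sm_\C$, and it remains to treat such a generator. The source of $\beta$ is then $\Sigma^\infty\Sing(Y^{\an})_+$ by the Yoneda lemma. The colimit of the sets $\Hom(U,Y)$ over the maps $\Delta^n_{\rm top}\to U^{\an}$ is the set of continuous maps $\Delta^n_{\rm top}\to Y^{\an}$. So the target is also $\Sigma^\infty\Sing(Y^{\an})_+$, and $\beta$ corresponds to the identity.
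\end{proof}

\begin{thm}\label{thm:smash}
There is a natural isomorphism $\Sst\wedge E\simeq E^{\host}$ for $E\in\SH(\C)$. It identifies $\eta\wedge\Id_E$ with the natural map $E\to E^{\host}$.
\end{thm}
\begin{proof}
Let $E$ be a stable motivic fibrant bispectrum. For $U\in\Sm_\C$, the bispectrum $E^U=(E_n(U\times-))_{n\ge0}$ represents the internal hom from $U_+$ to $E$. This is $DU\wedge E$, since $U_+$ is dualizable. Apply the bar construction to $U\mapsto E^U$, level-wise and object-wise, to get a bispectrum $BE$. Level-wise object-wise homotopy colimits of bispectra compute colimits in $\SH(\C)$. So $BE$ represents $\colim_{\sJ^{\op}}DU\wedge E\simeq\Sst\wedge E$.

Lemma \ref{lem:bar} for $G=\bar E_n(-\times X)$ gives weak-equivalences $(BE)_n(X)\to E_n^{\sst}(X)$, natural in $X\in\Sm_\C$. They commute with the bonding maps. Indeed, a section of $T=(\mathbb P^1,\infty)$ over $X$ defines a morphism $\bar E_n(-\times X)\to\bar E_{n+1}(-\times X)$, the bonding maps on both sides are induced by these morphisms, and $\beta$ is natural. We obtain a natural stable motivic weak-equivalence $BE\to(E_0^{\sst},E_1^{\sst},\cdots)$. On both sides, the map from $E$ is given by the term $U=\Spec(\C)$.
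\end{proof}

From now on we identify $\host$ with $\Sst\wedge-$. We get at once:

\begin{cor}
The functor $\host$ preserves colimits, and $(E\wedge F)^{\host}\simeq E^{\host}\wedge F$. In particular, it commutes with $\Sigma_T$. It is the monad of the symmetric monoidal functor from $\SH(\C)$ to the category of $\Sst$-modules.
\end{cor}

\begin{remk}
Heller's functor $\mathcal Q^{\rm sst}$ replaces each space $F$ of a fibrant $\mathbb P^1$-spectrum by the presheaf that sends $X$ to the topological realization of $F(-\times X)$. This is again the level-wise homotopy colimit of the $E^U$ over $\sJ^{\op}$. So $\mathcal Q^{\rm sst}\simeq\host$ on $\SH(\C)$.
\end{remk}

\section{Comparison with the Betti realization}\label{sec:betti}

\subsection{Finite coefficients}
Since $\Gamma$ preserves colimits, we have
\begin{equation}\label{eqn:sections}
\Gamma(\Sst\wedge E)\simeq\|\omega^\infty E\|\simeq\Rea(\sigma^\infty\omega^\infty E).
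\end{equation}
The following is due to Heller \cite{Heller}. We recall the argument; compare \cite[\S 3]{AH}.

\begin{prop}\label{prop:rigid}
The spectrum $\sC$ is rational. Hence $E\simeq E^{\host}$ if $E$ is torsion.
\end{prop}
\begin{proof}
Let $n\ge1$, let $P$ be compact, and put $F=\omega^\infty(P/n)$. Let $F_0$ be the constant presheaf with value $F(\Spec\C)$. By the rigidity theorem \cite[Corollary 0.4]{HY}, the map $F_0\to F$ is an isomorphism on homotopy groups at the henselization of any smooth $\C$-scheme at any closed point. So it is an \'etale local weak-equivalence. The functor $\|-\|$ inverts these, because it inverts \'etale hypercovers (\cite[Theorem 5.2]{DI}). As $\sJ$ has a final object, $\|F_0\|\simeq\Gamma(P/n)$. Now \eqref{eqn:sections} gives $\Gamma(\sC/n\wedge P)=0$ for all compact $P$, so that $\sC/n=0$.
\end{proof}

\subsection{The effective cover formula}
The ring $\Rea(DU)$ is $\map(\Sigma^\infty U^{\an}_+,\bS)$. Evaluation at the points $u$ defines a map of $E_\infty$-rings $\epsilon:\Rea\Sst\to\bS$. Consider the composite
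$$c_E:\Gamma(\Sst\wedge E)\to\Rea\Sst\wedge\Rea E\xrightarrow{\epsilon\wedge\Id}\Rea E.$$
On the term $\map(U_+,E)$ indexed by $(U,u)$, it realizes a map and evaluates it at $u$. So under \eqref{eqn:sections}, it is the realization of the counit $\sigma^\infty\omega^\infty E\to E$. The first assertion below is, for this specific map, Heller's computation of the coefficients in \cite{Heller}.

\begin{thm}\label{thm:formula}
If $E$ is effective, then $c_E$ is an isomorphism. For every $E\in\SH(\C)$ and $X\in\Sm_\C$, there is a natural isomorphism
$$\map(X_+,\Sigma^{0,b}E^{\host})\simeq\Rea f_{-b}(DX\wedge E).$$
\end{thm}
\begin{proof}
The source and the target of $c_E$ preserve colimits in $E$. So for effective $E$, it suffices to treat $E_\Q$ and $E/p$ for all primes $p$. The case of $E_\Q$ is Lemma \ref{lem:rational}. In the sequence $\Gamma(E/p)\to\Gamma(\Sst\wedge E/p)\to\Rea(E/p)$, the first map is an isomorphism by Proposition \ref{prop:rigid}, and the composite is one by Theorem \ref{thm:Levine}(1). This proves the first assertion.

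For any $F$, we have $\omega^\infty f_0F\simeq\omega^\infty F$. Hence $\Gamma(\Sst\wedge F)\simeq\Gamma(\Sst\wedge f_0F)\simeq\Rea f_0F$. Take $F=\Sigma^{0,b}DX\wedge E$, and use Theorem \ref{thm:smash} and $f_0\Sigma^{0,b}\simeq\Sigma^{0,b}f_{-b}$.
\end{proof}

\begin{cor}\label{cor:cover}
For coeffective $N$, the map $\map(N,\Sst)\to\map(\Rea N,\bS)$ given by $f\mapsto\epsilon\circ\Rea(f)$ is an isomorphism. Thus $\Sst$ is the coeffective cover of the $E_\infty$-ring $\Rea_*\bS$.
\end{cor}
\begin{proof}
For $N=DX$, the map is $c_{X_+}$. Both sides take colimits in $N$ to limits.
\end{proof}

\subsection{An algebraic description}
Let $\widehat E=\lim_nE/n$ be the profinite completion, in $\Spt$ or in $\SH(\C)$. It is the Bousfield localization with respect to the sum of the mod $p$ Moore spectra, so it preserves $E_\infty$-rings. We view $\widehat\bS$ in $\SH(\C)$ as a constant spectrum. For $g\in\Aut(\C)$, let $X^g$ and $E^g$ denote base changes along $g$.

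\begin{thm}\label{thm:algebraic}
The $E_\infty$-ring $\Sst\wedge\widehat\bS$ is the coeffective cover of $\widehat\one$. For $g\in\Aut(\C)$, there are natural isomorphisms $E^{a,b}_{\sst}(X)\otimes\widehat\Z\simeq(E^g)^{a,b}_{\sst}(X^g)\otimes\widehat\Z$.
\end{thm}
\begin{proof}
Put $R=\Sst\wedge\widehat\bS$. It is coeffective. By Proposition \ref{prop:rigid}, its unit is an isomorphism modulo each $n$, so that $\widehat R\simeq\widehat\one$. By Theorem \ref{thm:formula}, we have $\map(DX,R)\simeq\Sigma^\infty X^{\an}_+\wedge\widehat\bS$. This spectrum is profinitely complete, as $X^{\an}$ has the homotopy type of a finite complex. Since $\map(DX,-)$ commutes with completion, it inverts $R\to\widehat R\simeq\widehat\one$. This proves the first assertion.

Base change along $g$ is a symmetric monoidal auto-equivalence that preserves $\widehat\one$ and the class of coeffective spectra. So $R^g\simeq R$. Finally, $\pi_*(Y\wedge\widehat\bS)\simeq\pi_*(Y)\otimes\widehat\Z$ for all $Y\in\Spt$, because $\widehat\Z$ is flat and the groups $\pi_i\bS$ are finitely generated. Hence $(R\wedge E)^{a,b}(X)\simeq E^{a,b}_{\sst}(X)\otimes\widehat\Z$, and the second assertion follows.
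\end{proof}

This completes the proof of Theorem \ref{thm:Main-1}. For instance, the semi-topological $K$-groups of conjugate smooth varieties have the same ranks and isomorphic torsion subgroups, and so do their semi-topological cobordism groups.

\begin{remk}\label{remk:Serre}
There is $g\in\Aut(\C)$ with $(\Sst)^g\not\simeq\Sst$. We use the idea of Serre \cite{Serre}. By Corollary \ref{cor:cover}, the group $[\Sigma DX,\Sst]$ modulo torsion is $H_1(X^{\an},\Z)$ modulo torsion, naturally in $X$. So an isomorphism $(\Sst)^g\simeq\Sst$ would identify the first homology groups of the elliptic curves $X$ and $X^g$, compatibly with endomorphisms. Let $K$ be an imaginary quadratic field of class number $>1$, let $X=\C/\mathcal O_K$, and let $g\in\Aut(\C/K)$ act nontrivially on the Hilbert class field. Then one of the two $\mathcal O_K$-modules is free and the other is not.
\end{remk}

\section{The Bott element and the spectral sequence}\label{sec:bott}
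In this section we prove Theorem \ref{thm:Main-2}. Fix $X\in\Sm_\C$ of dimension $\le d$.

\subsection{Inverting the Bott element}
The map $c_F$ for $F=\Sigma^{0,b}DX\wedge E$ gives a comparison map $c:E^{a,b}_{\sst}(X)\to(\Rea E)^a(X^{\an})$. Since $S^{0,1}$ is effective, $c:\Sst^{0,1}(\C)\to\pi_0\bS=\Z$ is an isomorphism. Define the \emph{Bott element} $\tau$ by $c(\tau)=1$. It does not come from $\one^{0,1}(\C)$, which is a torsion group.

\begin{prop}\label{prop:bott}
$(1)$ If $E$ is $q$-effective and $b\ge d-q$, then $c$ is an isomorphism. $(2)$ For every $E$, the map $c$ induces $\colim_bE^{a,b}_{\sst}(X)\simeq(\Rea E)^a(X^{\an})$, where the transition maps are multiplication by $\tau$.
\end{prop}
\begin{proof}
In (1), the spectrum $\Sigma^{0,b}DX\wedge E$ is effective by Lemma \ref{lem:dual}, so Theorem \ref{thm:formula} applies. For (2), note that $c(\tau x)=c(x)$, as $\epsilon$ is a ring map. We obtain a natural map $\colim_b\pi_*\Gamma(\Sst\wedge\Sigma^{0,b}F)\to\pi_*\Rea F$ between homological functors of $F$ that preserve direct sums. If $F$ is compact, then $\Sigma^{0,b}F$ is effective for $b\gg0$, and the map is an isomorphism. So it is one for all $F$. Take $F=DX\wedge E$.
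\end{proof}

\subsection{The semi-topological slice tower}
Applying $[X_+,\Sigma^{*,b}\Sst\wedge-]$ to the cofiber sequences $f_{p+1}E\to f_pE\to s_pE$, we get an exact couple with $E_1^{p,q}=(s_pE)^{p+q,b}_{\sst}(X)$.

\begin{prop}
If $E$ is bounded below, the associated spectral sequence converges strongly to $E^{p+q,b}_{\sst}(X)$. If $E$ is cellular, its differentials vanish rationally.
\end{prop}
\begin{proof}
The filtration is exhaustive, since $\host$ preserves colimits and $X_+$ is compact. Let $E$ be $m$-connective. For $p\ge d-b$, Proposition \ref{prop:bott}(1) gives $(f_pE)^{a,b}_{\sst}(X)\simeq(\Rea f_pE)^a(X^{\an})$. By Theorem \ref{thm:Levine}(2), this group vanishes if moreover $p>2d-a-m$. So in each degree the tower is eventually zero, and strong convergence follows.

Let $E$ be cellular. Both $f_pE$ and $s_pE$ are $p$-effective. So Theorem \ref{thm:formula} identifies the map $[S^{a,p},\Sst\wedge f_pE]_\Q\to[S^{a,p},\Sst\wedge s_pE]_\Q$ with $H_a(f_pE)\to H_a(s_pE)$. By Lemma \ref{lem:cellular}, this map is onto, and $(\Sst\wedge s_pE)_\Q$ is a free $(\Sst)_\Q$-module on generators of weight $p$. Lifting the generators gives a section of $(\Sst\wedge f_pE)_\Q\to(\Sst\wedge s_pE)_\Q$. Hence all boundary maps of the exact couple vanish rationally.
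\end{proof}

\section{Semi-topologization of compact spectra}\label{sec:compact}

\subsection{Chow motives and algebraic equivalence}
Let $\sW$ be the smallest class of objects of $\DM_{\rm gm}(\C,\Q)$ that contains $P[i]$ for all Chow motives $P$ and all $i\ge0$, and is closed under extensions and retracts. We recall three properties of Bondarko's weight structure \cite{Bondarko}. Each object of $\DM_{\rm gm}(\C,\Q)$ lies in $\sW[n]$ for some $n\in\Z$. Only the zero object lies in $\sW[n]$ for all $n$. Each $M\in\sW$ fits in a cofiber sequence $N\to P\to M$ with $P$ a Chow motive and $N\in\sW$.

The next lemma is a variant of the description of $E^{2q,q}_{\sst}$ in \cite{Heller}.

\begin{lem}\label{lem:alg}
Let $P$ be a Chow motive and let $N\in\sW$. Then $[P,N]\to[P,\Sst\wedge N]$ is onto. For $N=P$, its kernel consists of nilpotent endomorphisms.
\end{lem}
\begin{proof}
Put $F(U)=\map(U_+\wedge P,N)$, so that $[P,\Sst\wedge N]=\pi_0\|F\|$. The spectra $F(U)$ are connective, because the motivic cohomology $H^{a,b}$ of a smooth scheme vanishes for $a>2b$. Hence $\pi_0\|F\|$ is the coend of the abelian groups $\Z[\pi_0U^{\an}]\otimes\pi_0F(U)$. Each component of $U$ has a $\C$-point. So this coend is the quotient of $\pi_0F(\Spec\C)$ by the elements $u^*\alpha-v^*\alpha$, where $U$ is connected, $u,v\in U(\C)$ and $\alpha\in\pi_0F(U)$. For $N=P$, the kernel thus consists of correspondences algebraically equivalent to zero. These are nilpotent by the theorem of Voevodsky \cite{V nil} and Voisin \cite{Voisin}.
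\end{proof}

\subsection{Conservativity}
We now use the standard induction for weight structures.

\begin{thm}\label{thm:conservative}
Let $E\in\SH(\C)$ be compact. If $E^{\host}$ is torsion, then so is $E$. If $E^{\host}=0$, then $E=0$.
\end{thm}
\begin{proof}
Let $M\in\sW$ satisfy $\Sst\wedge M=0$. Choose a cofiber sequence $N\xrightarrow{\delta}P\to M$ as above. Then $\Sst\wedge\delta$ is an isomorphism. By Lemma \ref{lem:alg}, there is $s:P\to N$ such that $\delta s-\Id_P$ is nilpotent. So $\delta$ is a split epimorphism, the map $P\to M$ is zero, and $M$ is a retract of $N[1]$. Thus $M\in\sW[1]$. Repeating the argument, we get $M=0$. A shift of $E_\Q$ lies in $\sW$, so this proves the first assertion. The second follows from the first and Proposition \ref{prop:rigid}.
\end{proof}

\begin{remk}
Compactness is needed, as an example of Ayoub \cite{Ayoub survey} shows. Let $t_1,t_2,\cdots\in\C$ be algebraically independent, and let $Z$ be the colimit of $\one_\Q\xrightarrow{t_1}S^{1,1}_\Q\xrightarrow{t_2}S^{2,2}_\Q\to\cdots$. It is nonzero, since the symbols $\{t_1,\cdots,t_n\}$ are not torsion. But $Z^{\host}=0$, since $[\one,\Sst\wedge S^{1,1}]\simeq\pi_{-1}\bS=0$. So in Theorem \ref{thm:Main-3}(2) with $n\ge1$, the condition that $\host^nE$ be torsion cannot be replaced by the condition that $E$ be torsion.
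\end{remk}

\section{Iterated semi-topologization}\label{sec:iterated}

\subsection{Classes attached to elliptic curves}
Let $A$ be an elliptic curve over $\C$. We write $H^1(A)$ for $H^1(A^{\an},\Q)=H_{-1}(DA)$. Choose a loop $\gamma$ in $A^{\an}$ with nonzero homology class. By Corollary \ref{cor:cover}, it defines a map $\phi_A:DA\to\Sigma^{-1}\Sst$ such that the composite of $H^1(A)\to H_0(\Sst)$ with $\epsilon$ is evaluation on $\gamma$. Let $V_A\subset H_0(\Sst)$ be the image of $H^1(A)$.

\begin{lem}\label{lem:elliptic}
The maps $H^1(A)\to H_0(\Sst)$ and $H^1(A)\to H_0(\sC)$ are injective. For pairwise non-isogenous curves $A$, the sum of the subspaces $V_A$ is direct.
\end{lem}
\begin{proof}
By \S\ref{subsec:Hodge}, the first map is a nonzero morphism of ind-Hodge structures. Its source is simple of weight one. So it is injective, and $V_A$ meets the image of $H_0(\one)=\Q(0)$ trivially. This gives the second injectivity. For non-isogenous curves, the $V_A$ are pairwise non-isomorphic simple subobjects.
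\end{proof}

\begin{prop}\label{prop:uncountable}
If there is a map $e:\one\to E$ with $H_0(e)\ne0$, then $(\host^2E)^{0,1}(\C)$ has uncountable rank.
\end{prop}
\begin{proof}
The diagonal of $A$ gives an element of ${\rm CH}^1(A\times A)_\Q=[S^{-2,-1},DA\wedge DA]_\Q$. Composing with $\phi_A\wedge\phi_A$, we obtain $\theta_A\in(\Sst\wedge\Sst)^{0,1}(\C)_\Q$. The component of its realization in $H_0(\Sst)\otimes H_0(\Sst)$ is the image of the middle K\"unneth component of the diagonal. This is a nonzero element of $V_A\otimes V_A$. By Lemma \ref{lem:elliptic} and the K\"unneth formula, the classes $\theta_A\wedge e$ of pairwise non-isogenous curves have linearly independent realizations. There are uncountably many isogeny classes.
\end{proof}

\subsection{A degeneration argument}
The realization gives no information when $\Rea E$ is torsion. We treat such $E$ by letting $A$ degenerate while $E$ stays constant. The idea of detecting a class on a product with a degenerating elliptic curve goes back to Gabber; see \cite{CT}. We use the six operations on $\SH(-)$ and its continuity (\cite{Ayoub six}, \cite[Appendix C]{Hoyois}).

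Let $k$ be algebraically closed, let $B'$ be a smooth connected curve over $k$, and let $b\in B'(k)$. Put $B=B'\setminus\{b\}$, with inclusions $j:B\to B'$ and $i:\{b\}\to B'$. Set $\chi=i^*j_*:\SH(B)\to\SH(k)$. For $F\in\SH(B)$ and $E\in\SH(k)$, the natural map
\begin{equation}\label{eqn:projection}
\chi(F)\wedge E\to\chi(F\wedge E_B)
\end{equation}
is an isomorphism. Indeed, this is formal for dualizable $E$, and both sides preserve colimits in $E$. For rational motives, the next lemma is a case of the stability properties of cohomological motives in \cite{AZ}.

\begin{lem}\label{lem:chi}
If $f:U\to B$ is a smooth morphism in $\Sm_k$, then $\chi(f_*\one)$ is compact and coeffective.
\end{lem}
\begin{proof}
By the theorems of Nagata and Hironaka, there is a dense open immersion $u:U\to W$ over $B'$, where $W$ is smooth over $k$, the map $\pi:W\to B'$ is proper, and $W\setminus U$ is a strict normal crossing divisor $Z_1\cup\cdots\cup Z_r$. The reduced fiber $(W_b)_{\rm red}$ is a union of some of the $Z_l$. For $I\subset\{1,\cdots,r\}$, let $z_I:Z_I=\bigcap_{l\in I}Z_l\to W$ be the inclusion, with normal bundle $N_I$. Here $Z_\emptyset=W$.

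By localization, purity and induction on $r$, the object $u_*\one$ lies in the thick subcategory generated by the $z_{I*}\Th(-N_I)$. We have $\chi(f_*\one)=i^*\pi_*u_*\one$. By proper base change, $i^*\pi_*z_{I*}\Th(-N_I)$ is the direct image to $\Spec(k)$ of the restriction of $\Th(-N_I)$ to $(Z_I\cap W_b)_{\rm red}$. This scheme is a union of some of the $Z_J$ with $J\supset I$. By the Mayer-Vietoris sequences for closed covers, the direct image lies in the thick subcategory generated by the direct images of the $\Th(-N_I|_{Z_J})$. As $Z_J$ is smooth, the latter are the duals of the compact effective spectra $\Th(N_I|_{Z_J})\in\SH(k)$.
\end{proof}

\begin{prop}\label{prop:degeneration}
Let $k\subset\C$ be an algebraically closed subfield over which $\C$ has transcendence degree one. Let $t\in\C\setminus k$, and let $A$ be the elliptic curve $y^2=x(x-1)(x-t)$. Let $N\in\SH(\C)$ be coeffective, and suppose that some map $\phi:DA\to N$ is injective on $H_{-1}$. If $E\in\SH(k)$ and $N\wedge E_\C$ is torsion, then $\Sst\wedge E_\C$ is torsion.
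\end{prop}
\begin{proof}
Let $h:P\to E$ be a map in $\SH(k)$ with $P$ compact. We show that $\eta\wedge h_\C:P_\C\to\Sst\wedge E_\C$ has finite order. This suffices, because then its $\Sst$-linear extension $\Sst\wedge h_\C$ has finite order, and $E$ is a filtered colimit of such $P$.

\emph{Step 1: spreading out.} Write $N$ as a filtered colimit of compact coeffective spectra $N_\alpha$. For large $\alpha$, the map $\phi$ factors through $\phi_\alpha:DA\to N_\alpha$, and $\phi_\alpha\wedge h_\C$ has finite order. After multiplying $\phi_\alpha$ by a nonzero integer, we may assume $\phi_\alpha\wedge h_\C=0$. It is still injective on $H_{-1}$.

The field $\C$ is the filtered union of rings $\mathcal O(B)$, where $B$ is a smooth connected affine curve over $k$ on which $t$ and $1-t$ are units. Let $p:\sA\to B$ be the family of elliptic curves given by the equation of $A$. The spectrum $N_\alpha$ lies in the thick subcategory generated by finitely many $DU_l$. By continuity, for suitable $B$ the $U_l$ spread out to smooth morphisms $f_l:\mathcal U_l\to B$ with $(\mathcal U_l)_+$ dualizable in $\SH(B)$. The duals $f_{l*}\one$ then pull back to the $DU_l$. By continuity again, after enlarging $\mathcal O(B)$, there are an object $\sN$ in the thick subcategory generated by the $f_{l*}\one$, and a map $\psi:p_*\one\to\sN$ that pulls back to $\phi_\alpha$, such that $\psi\wedge h_B=0$.

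We use Ayoub's Betti realization $\Rea_Z:\SH(Z)\to D(Z(\C),\Q)$ for quasi-projective $k$-schemes $Z$. It commutes with inverse images, and with direct images on compact objects (\cite[Th\'eor\`eme 3.19]{Ayoub Betti}). The cohomology sheaves of $\Rea_B\sN$ are constructible. Shrinking $B$, we may assume they are local systems. The map $R^1p_*\Q\to\mathcal H^1(\Rea_B\sN)$ induced by $\psi$ is injective at the point of $B(\C)$ given by $\mathcal O(B)\subset\C$, where it is $H_{-1}(\phi_\alpha)$. As $B(\C)$ is connected, it is injective at every point.

Let $b$ be a zero of $t$ on the smooth compactification of $B$. Put $B'=B\cup\{b\}$, and define $\chi$ as above. By Lemma \ref{lem:chi}, the spectrum $\chi(\sN)$ is compact and coeffective. By \eqref{eqn:projection}, we have $\chi(\psi)\wedge h=0$.

\emph{Step 2: the class of the node.} The equation of $A$ extends $p$ to a family of plane cubics $p':\sA'\to B'$. Its fiber over $b$ is a nodal cubic $g:Y\to\Spec(k)$. Proper base change gives a map $g_*\one\simeq i^*p'_*\one\to\chi(p_*\one)$. Descent for the normalization $\mathbb P^1\to Y$, which identifies two points, gives a cofiber sequence $g_*\one\to D\mathbb P^1\oplus\one\to\one\oplus\one$. Its boundary, restricted to one summand, is a map $\Sigma^{-1}\one\to g_*\one$ that realizes to a generator of $H^1(Y(\C),\Q)$. Let $\xi$ be the composite
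$$\Sigma^{-1}\one\to g_*\one\to\chi(p_*\one)\xrightarrow{\chi(\psi)}\chi(\sN).$$
By Step 1, we have $\xi\wedge h=0$.

We claim $H_{-1}(\xi_\C)\ne0$. The group $H_{-1}(\chi(\sN)_\C)$ is $H^1(\Delta^*,\Rea_B\sN)$, where $\Delta^*$ is a small punctured disc around $b$. Restrict the class of $\xi$ to a point $z\in\Delta^*$. We get the image of the generator under
$$H^1(Y(\C),\Q)\to H^1(\sA_z^{\an},\Q)\to\mathcal H^1(\Rea_B\sN)_z.$$
The first arrow is the specialization map. It is injective, because $Y(\C)$ is obtained from the torus $\sA_z^{\an}$ by collapsing a vanishing circle. The second arrow is injective by Step 1. This proves the claim.

\emph{Step 3: a retraction.} By Corollary \ref{cor:cover}, the group $[\chi(\sN)_\C,\Sigma^{-1}\Sst]_\Q$ is the dual of the vector space $H_{-1}(\chi(\sN)_\C)$, and $[\one,\Sst]$ is infinite cyclic with generator $\eta$. So by Step 2, there is a map $\rho:\chi(\sN)_\C\to\Sigma^{-1}\Sst$ such that $\rho\circ\xi_\C=m\cdot\Sigma^{-1}\eta$ for an integer $m\ne0$. Since $\xi\wedge h=0$, we conclude that $m\cdot(\eta\wedge h_\C)=0$.
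\end{proof}

\subsection{Proof of Theorem \ref{thm:Main-3}}
For (1), the four spectra realize to $\bS$, ${\rm MU}$, $H\Z$ and ${\rm KU}$. So Proposition \ref{prop:uncountable} applies to their units. The first three are effective, so that $E^{0,1}_{\sst}(\C)\simeq\pi_0\Rea E=\Z$ by Proposition \ref{prop:bott}(1). For the last one, $\KGL^{0,1}_{\sst}(\C)=K_2^{\sst}(\C)=\Z$, since the semi-topological $K$-theory of a point is connective topological $K$-theory (\cite{FW Handbook}). A Bousfield localization functor $L$ satisfies $L^2E\simeq LE$, so $\host$ is not isomorphic to one.

We prove (2). If $\host^nE$ is torsion, then the map is an isomorphism by Proposition \ref{prop:rigid}. Conversely, suppose it is an isomorphism. By Theorem \ref{thm:smash}, this means that $N\wedge E=0$, where $N=\Sigma^{-1}\sC\wedge\Sst^{\wedge n}$. It suffices to show that $\Sst\wedge E$ is torsion. Indeed, this implies the assertion for $n\ge1$, while for $n=0$ we have $E\simeq\Sst\wedge E$.

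The spectrum $N$ is coeffective. The map $H_0(\sC)\to H_{-1}(N)$ induced by $\eta$ is injective, as $\epsilon$ gives a retraction. So by Lemma \ref{lem:elliptic}, for every elliptic curve $A$, the map $DA\to N$ induced by $\phi_A$ is injective on $H_{-1}$. In particular $H_*(N)\ne0$. The K\"unneth formula now gives $H_*(E)=0$. This rules out the case that $\Rea E$ is not torsion.

Suppose $E$ is cellular. By Lemma \ref{lem:cellular}, each $H_*(f_qE)$ injects into $H_*(E)=0$. By Theorem \ref{thm:formula}, the groups $[S^{a,q},\Sst\wedge E]_\Q$ vanish for all $a$ and $q$. The module $(\Sst\wedge E)_\Q$ lies in the localizing subcategory of $\Sst$-modules generated by the $\Sigma^{a,q}\Sst$, so it is zero.

Finally, suppose $E$ is defined over a proper algebraically closed subfield $k_0$. Remove one element $t$ from a transcendence basis of $\C$ over $k_0$, and let $k$ be the algebraic closure in $\C$ of the field generated over $k_0$ by the rest. Then $E$ is defined over $k$, and Proposition \ref{prop:degeneration} shows that $\Sst\wedge E$ is torsion. This proves (2).

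For (3), a compact spectrum $E$ is defined over a countable algebraically closed subfield, by continuity. If $\host^nE\to\host^{n+1}E$ is an isomorphism, we have just seen that $E^{\host}$ is torsion. So $E$ is torsion by Theorem \ref{thm:conservative}. The converse holds by Proposition \ref{prop:rigid}. Conservativity follows by applying Theorem \ref{thm:conservative} to cofibers. \qed

\end{document}
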